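\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Extending Cycles on Surfaces:\\ A Sharp Isolation Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle is \emph{isolating} if the vertices it misses are pairwise non-adjacent. Kessler and Schmidt proved that, in a polyhedral graph with $n$ vertices and $n_5$ pentagonal faces, every non-Hamiltonian isolating cycle of length $c<\lfloor\frac23(n+4)\rfloor$ can be enlarged by at most $3+n_5$ vertices without losing any of its own.

We sharpen this result and extend it to 3-connected graphs on any surface. Let $\chi$ be the Euler characteristic and $\delta:=2(n+2\chi)-3c$. If $\delta>0$, then the cycle can be enlarged by at most $\min\{2+\frac{n_5}{\delta},\frac32+\frac{c}{2\delta}\}$ vertices. Polyhedral graphs attain both terms, and the condition $\delta>0$ cannot be relaxed on any surface. In particular, steps of constant size suffice up to length $(\frac23-\varepsilon)n$, whatever the number of pentagons, but not up to length $\frac23n$.

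It follows that every essentially 4-connected planar graph on $n\ge8$ vertices has circumference at least $\frac23(n+4)$. This is the exact bound conjectured by Fabrici, Harant, Mohr and Schmidt, which was previously known after rounding down.
\end{abstract}

\section{Introduction}
Every 4-connected planar graph is Hamiltonian~\cite{Tutte}. In contrast, the smallest circumference of a 3-connected planar (that is, \emph{polyhedral}) graph on $n$ vertices is $\Theta(n^{\log_32})$~\cite{MM,CY}. A much studied class between these two is that of the \emph{essentially 4-connected} planar graphs, the polyhedral graphs whose only 3-separators are neighborhoods of vertices.

For this class, Jackson and Wormald~\cite{JW} gave the lower bound $\frac25(n+2)$ on the circumference. It was raised to $\frac12(n+4)$ in~\cite{FHJ}, to $\frac35(n+2)$ in~\cite{F35} and to $\frac58(n+2)$ in~\cite{F58}. Fabrici, Harant, Mohr and Schmidt~\cite[Conjecture~2]{Ftri} conjectured the bound $\frac23(n+4)$, which is attained infinitely often, and proved it for triangulations with $n\ge8$. The bound $\lfloor\frac23(n+4)\rfloor=\lceil\frac23(n+3)\rceil$ was obtained by Kessler and Schmidt~\cite{KS} through discharging, and by Wigal and Yu~\cite{WY} through a quantitative theorem on Tutte paths (see also~\cite{WY2}).

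The result of Kessler and Schmidt does more than provide one long cycle, as it enlarges a given one. A cycle $C$ of $G$ is \emph{isolating} if $G-V(C)$ has no edge. We call $C$ \emph{$s$-extendable} if $G$ has a cycle $C'$ with $V(C)\subsetneq V(C')$ and $|V(C')|\le|V(C)|+s$. If $C$ is isolating, so is $C'$. The Isolation Lemma~\cite[Lemma~1]{KS} states that in a polyhedral graph with $n_5$ pentagonal faces, every isolating cycle of length less than $\min\{\lfloor\frac23(n+4)\rfloor,n\}$ is $(3+n_5)$-extendable. Since $n_5$ may be linear in $n$, this often gives no control over the size of the step. Moreover, the proof is confined to the plane.

Our main result addresses both points. For a cycle of length $c$ in a graph on $n$ vertices that is embedded in a surface of Euler characteristic $\chi$, define the \emph{deficiency}
\[\delta:=2(n+2\chi)-3c.\]

\begin{lemma}[Sharp Isolation Lemma]\label{lem:main}
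Let $G$ be a 3-connected graph on $n$ vertices that is embedded with $n_5$ pentagonal faces in a surface of Euler characteristic $\chi$. Every isolating cycle of length $c<\min\{\frac23(n+2\chi),n\}$ is $s$-extendable for
\[s=\left\lfloor\min\left\{2+\frac{n_5}{\delta},\ \frac32+\frac{c}{2\delta}\right\}\right\rfloor.\]
\end{lemma}

For $\chi=2$, this contains the Isolation Lemma. It removes the rounding from the range, lowers $3+n_5$ to $2+n_5/\delta$, and adds a bound that does not depend on the faces. Section~\ref{sec:tight} shows that polyhedral graphs attain both terms of the minimum for every step size $s\ge2$, and that the range is best possible on every surface. The second term can be restated as follows.

\begin{corollary}\label{cor:ratio}
Let $G$ be as in Lemma~\ref{lem:main}, let $s\ge1$ be an integer and let $\lambda:=\min\{\frac{2s-1}{3s-1}(n+2\chi),n\}$. Every isolating cycle $C$ of length $c<\lambda$ is $s$-extendable. Hence, among any $s$ consecutive integers between $c$ and $\lambda$, one is the length of an isolating cycle that contains $V(C)$.
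\end{corollary}
\begin{proof}
The assumption gives $c<(2s-1)\delta$, so that $\frac32+\frac c{2\delta}<s+1$. The second statement follows by iteration.
\end{proof}

The ratio $\frac{2s-1}{3s-1}$ is optimal for every $s$ (Theorem~\ref{thm:tight}). Its first values $\frac12,\frac35,\frac58$ are the coefficients of the bounds in~\cite{FHJ,F35,F58}. We also obtain the conjecture of~\cite{Ftri} without rounding.

\begin{theorem}\label{thm:essential}
Every essentially 4-connected planar graph on $n\ge8$ vertices has an isolating cycle of length at least $\frac23(n+4)$.
\end{theorem}
\begin{proof}
We have $\frac23(n+4)\le n$. Polyhedral graphs with $n\le10$ are Hamiltonian~\cite{BJ}. Every essentially 4-connected planar graph with $n\ge11$ has an isolating cycle~\cite[Lemma~4(i)]{FHJ}, to which we apply Lemma~\ref{lem:main} repeatedly.
\end{proof}

This exceeds the bound of~\cite{KS,WY} by one whenever $n\not\equiv2\pmod3$. Kessler and Schmidt observed that their proof needs no rounding if both regions of the cycle contain vertices, so the new part of Theorem~\ref{thm:essential} is the case of an empty region.

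Counting minor faces is an idea from~\cite{F35,F58,KS}. Arches, tunnels, the rerouting of the cycle along a tunnel and the charging of new vertices to pentagons are adapted from~\cite{KS}. Our proof differs in that it has no discharging rules. We cut the cycle into blocks of two vertices and count the minor faces that start in each block. This yields $\delta$ stretches of the cycle, and one scan from left to right finds in each of them either a small extension or a long tunnel of pentagons. The scan takes place in the universal cover of a neighborhood of the cycle, so the surface enters only through Euler's formula.

\section{Preliminaries}
Graphs are finite and simple. Surfaces are closed and connected, and may be non-orientable. Embeddings need not be cellular. A face is \emph{pentagonal} if it is an open disc bounded by a cycle of length five. A \emph{chord} of a cycle $C$ is an edge outside $E(C)$ with both ends in $C$. We write $C=v_0v_1\dots v_{c-1}v_0$ and take the indices of vertices modulo $c$.

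For integers $a<b$, the interval $[a,b]$ \emph{starts} at $a$, \emph{ends} at $b$, and has \emph{length} $b-a$ and \emph{inner positions} $a+1,\dots,b-1$. Intervals $[a,b]$ and $[a',b']$ \emph{cross} if $a<a'<b<b'$ or $a'<a<b'<b$. The words left and right refer to the order of $\mathbb Z$.

\section{Proof of the Sharp Isolation Lemma}
Let $G$ be as in Lemma~\ref{lem:main}, let $C$ be an isolating cycle of length $c<n$, and let $X:=V(G)\setminus V(C)$. Then $\delta=2(|X|+2\chi)-c$. Throughout this section, $s$ is any positive integer for which $C$ is not $s$-extendable. We will prove
\begin{equation}\label{eq:goal}
(2s-1)\,\delta\le c\qquad\text{and}\qquad(s-1)\,\delta\le n_5.
\end{equation}
This suffices, because the value of $s$ in Lemma~\ref{lem:main} violates one of these inequalities.

No vertex of $X$ is adjacent to two consecutive vertices of $C$, as $C$ would then be 1-extendable. Since $X\ne\emptyset$ and $G$ has minimum degree at least three, $c\ge6$.

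Let $H$ be the embedded graph that arises from $G$ by deleting all chords of $C$. A face of $H$ that is an open disc is \emph{minor} if its boundary walk visits $X$ exactly once, and \emph{empty} if this walk avoids $X$. The boundary walk of a minor face consists of a walk along one side of $C$ and two edges at a vertex of $X$, the \emph{apex} of the face. The walk along $C$ has length at least two.

\begin{lemma}\label{lem:euler}
If $H$ has no empty face, it has at least $|X|+2\chi$ minor faces. Otherwise, $C$ is two-sided and bounds the only empty face, and $H$ has at least $|X|+2\chi-2$ minor faces.
\end{lemma}
\begin{proof}
An empty face contains a whole boundary component of a regular neighborhood of $C$. As $X\neq\emptyset$, some boundary component meets an edge of $H$. This proves the statements about the empty face.

For a face $f$ of $H$, let $k_f$ be the number of its corners at vertices of $X$, and let $\chi_f$ be its Euler characteristic. Then $\chi_f\le1$, with equality only for discs. Put $d:=\sum_{x\in X}\deg(x)=\sum_fk_f$. Euler's formula gives $\chi=|X|-d+\sum_f\chi_f$, so that
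\[\sum_f(2\chi_f-k_f)=2\chi+d-2|X|\ge2\chi+|X|.\]
A minor face contributes $1$ to the sum, an empty face contributes $2$, and every other face contributes at most $0$.
\end{proof}

The edges of $C$ have $2c$ sides in total, and every minor face occupies at least two of them. Thus $|X|+2\chi\le c$ if there is no empty face, and $|X|+2\chi\le\frac c2+2\le c$ otherwise. This proves~\eqref{eq:goal} for $s=1$. \emph{From now on, let $s\ge2$.}

\begin{lemma}\label{lem:cross}
Let $x\in X$ be adjacent to $v_i$ and $v_j$, where $j-i\in\{2,3\}$. Then $v_{i+1}$ and $v_{j+1}$ are not adjacent and have no common neighbor in $X$. The same holds for $v_{i-1}$ and $v_{j-1}$.
\end{lemma}
\begin{proof}
Otherwise, replace $v_i\dots v_{j+1}$ with $v_ixv_jv_{j-1}\dots v_{i+1}$, followed by the edge or the path of length two to $v_{j+1}$. A common neighbor differs from $x$, since $x$ is not adjacent to $v_{i+1}$. Hence $C$ is 2-extendable. The second statement is symmetric.
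\end{proof}

We call the minor faces defined so far \emph{thick}. Suppose that $H$ has an empty face. If this face contains a chord whose ends have distance at least four in $C$, we add one such chord to $H$ and declare the two resulting faces to be \emph{thin} minor faces. If it contains no such chord, we call $C$ \emph{degenerate}. Let $m$ be the number of all minor faces. By Lemma~\ref{lem:euler},
\begin{equation}\label{eq:delta}
\delta\le2m-c\ \text{ if $C$ is not degenerate,}\qquad\delta\le2m+4-c\ \text{ if it is.}
\end{equation}

\subsection{Arches and Tunnels}
A regular neighborhood of $C$ is an annulus or a M\"obius band. Its universal cover is a strip with two \emph{sides}, in which $C$ lifts to an infinite path on $\mathbb Z$. The \emph{position} $i\in\mathbb Z$ lies over $v_i$. Translation by $c$ preserves everything defined below, except that it may exchange the sides.

The walk of a minor face $f$ along $C$ lifts to intervals, each lying on one side of the strip. We call them the \emph{ears} of $f$. They are translates of each other by multiples of $c$. An ear is thick or thin according to $f$. A thick ear $[a,b]$ stands for the path from $v_a$ to $v_b$ through its apex, and a thin ear stands for the chord added to $H$. By construction, \emph{every ear of length at most three is thick}.

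A chord that is drawn inside $f$ joins two corners of $f$, and so determines a subinterval of each ear of $f$. We call this subinterval, on the side of the ear, a \emph{thin arch} in that ear. It stands for the chord. The ears themselves also count as \emph{arches}. We will use the following facts without further mention.
\begin{itemize}
\item Every arch has length at least two and lies in an ear on its side.
\item Ears on the same side share no edge, and arches on the same side do not cross.
\end{itemize}
A \emph{pentagon} is an ear of length three whose face contains no chord. This face is then a pentagonal face of $G$.

A position $i$ is \emph{enclosed} if it is an inner position of an ear on each side. In this case no ear starts or ends at $i$, and every edge of $G-E(C)$ at $v_i$ lifts to a thin arch with end $i$. As $\deg(v_i)\ge3$, there is at least one arch at every enclosed position.

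\begin{lemma}\label{lem:exit}
Let $t-2$ and $t-1$ be enclosed, and suppose that no arch joins one of them to a position less than $t-3$. Then there is a thin arch $[t-2,w]$ with $w>t$, or there are thin arches $[t-2,t]$ and $[t-1,w]$ with $w>t$.
\end{lemma}
\begin{proof}
If the first alternative fails, every arch at $t-2$ is $[t-2,t]$. Since $\{v_{t-3},v_t\}$ does not separate $G$, some arch at $t-1$ leaves $[t-3,t]$.
\end{proof}

We consider paths on $\mathbb Z$ that consist of edges $(i,i+1)$ and arches, and write them as sequences of positions. Such a path is \emph{admissible} if it uses at least one and at most $s$ thick arches, and these have distinct apices. A \emph{detour} is an admissible path from $a$ to $b$ that visits exactly the positions of $[a,b]$, where $b-a\le c$. Replacing $v_a\dots v_b$ with the image of a detour shows that $C$ is $s$-extendable (if $b-a=c$, the image is the whole new cycle). Hence \emph{there is no detour}.

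A \emph{hook} is an ear of length two, or an ear $[a,a+3]$ for which there is a thin arch $[a+1,a+3]$. A \emph{tunnel from $a$ to $t$} is a sequence $(T_0,\dots,T_q)$ of arches, $q\ge0$, such that $T_0=[a,b]$ is a hook,
\[T_i=[b+2i-3,\ b+2i]\quad(1\le i\le q),\]
and $t=b+2q$. Its \emph{zigzag} begins with $(a,b,b-1)$ or $(a,b,a+1,b-1)$, depending on the length of the hook. For $i=1,\dots,q$, it then traverses $T_i$ and takes one step to the left. Thus the zigzag visits exactly $[a,t]$ and ends at $t-1$.

On a general surface, distant ears may well have the same apex. The next lemma excludes this within a tunnel. It also deals with tunnels that wind around $C$.

\begin{lemma}\label{lem:ladder}
Consider a tunnel from $a$ to $t$ that has at most $s$ thick arches and satisfies $t-a<c$.
\begin{enumerate}
\item Its thick arches have distinct apices, none of which is adjacent to $v_{t-1}$.
\item Let its hook have length two. Then $t-a\ne c-1$, and if $t-a=c-3$, there is no thin arch $[t+1,t+4]$.
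\end{enumerate}
\end{lemma}
\begin{proof}
The edges $r_i:=(b+2i-1,b+2i)$, $0\le i\le q$, are the rungs of a ladder, in which $r_{i-1}$ and $r_i$ are joined by $T_i$ and by the edge $(b+2i-2,b+2i-1)$. Let $U_j$ consist of $r_j$ and both rails from $r_j$ to $r_q$. This is a path from $t-1$ to $t$ that visits exactly $[b+2j-1,t]$ and uses the arches $T_{j+1},\dots,T_q$.

We prove (i) by induction on $q$. If $q\ge1$, the apices of $T_0,\dots,T_{q-1}$ are distinct and not adjacent to $v_{t-3}$. Since $T_q$ starts at $t-3$, all apices are distinct. Suppose that the apex $x$ of $T_j$ is adjacent to $v_{t-1}$. Follow the zigzag up to $x$, go to $v_{t-1}$, and follow $U_j$. If $j=0$ and the hook has length three, also replace $r_0$ with $(a+2,a+1,a+3)$. Substituting the resulting path for $v_a\dots v_t$ shows that $C$ is $s$-extendable, a contradiction.

In both situations of (ii), $q\ge1$ because $c\ge6$. So $U_0\cup r_q$ is a cycle on $[a+1,t]$. Let $x$ be the apex of the hook. If $t-a=c-1$, replace $r_0$ in this cycle with $v_{a+2}xv_av_{a+1}$. If $t-a=c-3$, the thin arch is the chord $v_{a-2}v_{a+1}$, and we replace $r_0$ with $v_{a+2}xv_av_{a-1}v_{a-2}v_{a+1}$. By (i), $C$ is $s$-extendable in both cases.
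\end{proof}

\subsection{Sources}
Let $\sigma(i)$ be the number of ears that start at $i$ or $i+1$. At most one of them lies on each side, so $\sigma(i)\le2$. We may view $\sigma$ as a function on $\mathbb Z_c$, and its values sum to $2m$. If $\sigma(i)=2$, let $\ell\ge1$ be minimal with $\sigma(i+2\ell)\ne1$. If $\sigma(i+2\ell)=2$, we call $i\in\mathbb Z_c$ a \emph{source} and $i,i+2,\dots,i+2\ell-2$ its \emph{run}.

\begin{lemma}\label{lem:sources}
There are at least $2m-c$ sources. No element of $\mathbb Z_c$ occurs in two runs or twice in one run.
\end{lemma}
\begin{proof}
Let $\sigma(i)=2$ and $0\le j<\ell$. We recover $i$ and $j$ from $i+2j$ by subtracting $2$ until we first see the value $\sigma=2$. This proves the second statement. In the same way, $i\mapsto i+2\ell$ maps the non-sources with $\sigma(i)=2$ injectively to zeros of $\sigma$. So the number of sources is at least $|\sigma^{-1}(2)|-|\sigma^{-1}(0)|=\sum_i(\sigma(i)-1)=2m-c$.
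\end{proof}

Until the end of Section~\ref{sec:scan}, we fix a source and shift the positions so that it is $0$. Define the \emph{blocks} $B_i:=\{2i,2i+1\}$. Two ears start in each of $B_0$ and $B_\ell$, and one starts in every block between them. An arch \emph{passes over} $B_i$ if it contains $[2i-1,2i+2]$. No ear on the side of such an arch can start in $B_i$. Let $k\ge1$ be minimal such that no arch passes over $B_k$. Then $k\le\ell$.

\begin{lemma}\label{lem:blocks}\leavevmode
\begin{enumerate}
\item If $1\le i\le k$ and an arch passes over $B_i$, then $i<k$. On the other side, an ear starts in $B_i$ and no arch passes over $B_i$.
\item If $c$ is even, then $2k\le c$. If $c$ is odd and $2k>c$, then an ear starts at $c+1$.
\item Let $t$ be odd and $3\le t\le2k+1$. If $t-1$ is enclosed and $t$ is an inner position of an arch, then $t<2k$ and an ear starts at $t$.
\end{enumerate}
\end{lemma}
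\begin{proof}
Claim (i) holds because an ear starts in each of $B_1,\dots,B_\ell$. For (ii), if $c$ is even, two ears start in the block $\{c,c+1\}$. If $c$ is odd and no ear starts at $c+1$, two ears start in the block $\{c-1,c\}$. In neither case does an arch pass over that block. In (iii), the ear containing the arch does not start at $t-1$, so it passes over the block $\{t-1,t\}$, and (i) applies.
\end{proof}

\subsection{Structure of Runs}\label{sec:scan}
We first exclude a kind of partial detour that can always be completed.

\begin{definition}
A \emph{lead at $t$} is a pair $(Q,J)$ of a path $Q$ and an arch $J$ such that
\begin{enumerate}[label=L\arabic*:]
\item $t$ is odd, $3\le t\le\min\{c,2k+1\}$, and $t-1$ is enclosed;
\item $Q$ starts at some $a\ge0$, visits exactly $[a,t]$ and ends at some $u\in\{t-2,t-1\}$, and if $u=t-2$, then $Q$ contains the edge $(t-1,t)$;
\item $J$ is a shortest arch from $u$ to a position greater than $t$, and $Q\cup J$ is admissible;
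\item if $a=0$, then $t<c$, and if moreover $t>3$ and $u=t-2$, then $[0,2]$ is an ear.
\end{enumerate}
\end{definition}

Condition L4 serves only to keep the path from overlapping itself after one turn around $C$.

\begin{lemma}\label{lem:lead}
There is no lead.
\end{lemma}
\begin{proof}
Choose a lead with maximal $t$, and let $J=[u,w]$. By Lemma~\ref{lem:blocks}(iii), $t<2k$ and an ear $R$ starts at $t$, necessarily on the side opposite to $J$. If $w=t+1$, then $Q\cup J$ is a detour by L1 and L4. Hence $w\ge t+2$, and $t+1$ is enclosed. By Lemma~\ref{lem:blocks}(ii), this implies $t<c$. If $R\ne[t,t+2]$, then $R$ passes over the block $\{t+1,t+2\}$, so that $J$ does not. Thus
\begin{equation}\label{eq:alt}
R=[t,t+2]\quad\text{or}\quad w=t+2.
\end{equation}

Suppose that an arch goes from $t+1$ to the left. It does not lie in $R$, does not cross $J$, and does not start at $u$ by L3. So it is $[t-1,t+1]$, and $u=t-2$. Lemma~\ref{lem:cross} gives $R\ne[t,t+2]$, so $w=t+2$. Replacing the edge $(t-1,t)$ of $Q\cup J$ with $(t-1,t+1,t)$ yields a detour, unless $a=0$ and $t+1=c$. In that case, $[c,c+2]$ is an ear by L4, although $t+1$ is enclosed. Both outcomes are impossible.

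Hence an arch goes from $t+1$ to the right. Let $K$ be a shortest one, and note that $K$ is thin. By Lemma~\ref{lem:blocks}(iii), $t+2<2k$ and an ear starts at $t+2$. We have $t+2\le c$, by $t<c$ if $c$ is odd and by $2k\le c$ if $c$ is even. If $R=[t,t+2]$, then $((t,t+2,t+1),K)$ is a lead at $t+2$, contrary to the choice of $t$. So $R$ is longer, and $w=t+2$ by~\eqref{eq:alt}. Extend $Q\cup J$ by the edge $(t+2,t+1)$. Together with $K$, this is a lead at $t+2$, unless $a=0$ and $t+2=c$.

In this last case $c$ is odd and $2k>c$, so ears start at both $c$ and $c+1$. They lie on different sides, and $c$ is an inner position of $R$. Therefore $R=[c-2,c+1]$ and $K=[c-1,c+1]$. If $u=t-1$, then $R$ and $J=[c-3,c]$ contradict Lemma~\ref{lem:cross}. If $u=t-2$, then $[c,c+2]$ is an ear by L4, and this ear and $K$ contradict Lemma~\ref{lem:cross}.
\end{proof}

\begin{lemma}\label{lem:short}
Let $t$ satisfy L1, and let $A$ and $D$ be the two ears with inner position $t-1$. If $A$ ends at $t$ and has length at most three, then an arch in $D$ joins an inner position of $A$ to a position less than $t-3$.
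\end{lemma}
\begin{proof}
First, let $A=[t-2,t]$. Every arch at $t-1$ lies in $D$. None goes to the right, as $(t-2,t,t-1)$ and a shortest such arch would form a lead. None is $[t-3,t-1]$, by Lemma~\ref{lem:cross}. This gives the claim.

Now let $A=[t-3,t]$, and suppose that the claim fails. The first part, with the roles of $A$ and $D$ exchanged, shows that $D\ne[t-2,t]$. So either $D$ starts at $t-2$ and ends after $t$, or $t-2$ is enclosed and Lemma~\ref{lem:exit} applies. If some arch goes from $t-2$ to a position greater than $t$, a shortest one forms a lead with $(t-3,t,t-1,t-2)$. Indeed, at most two thick arches occur, and the apex of $A$ is not adjacent to $v_{t-2}$. Otherwise, the second alternative of Lemma~\ref{lem:exit} gives a lead with the path $(t-3,t,t-2,t-1)$.
\end{proof}

A tunnel from $a$ to $t$ is \emph{plain} if $a\ge0$, $t$ is even, $t\le2k$, and each of its arches other than the hook is thin or a pentagon. It is \emph{open} if an arch starts at $t-1$. The following lemma is the core of the proof.

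\begin{lemma}\label{lem:key}
Some plain tunnel has at least $s$ thick arches.
\end{lemma}
\begin{proof}
Assume to the contrary that every plain tunnel has at most $s-1$ thick arches.

We first show that $[0,2]$ is an ear. Otherwise, both ears that start in $B_0$ contain $[1,3]$, so $2$ is enclosed. One of them does not pass over $B_1$ and thus ends at $3$. By Lemma~\ref{lem:short}, the other contains a negative position, which is absurd.

Hence $[c,c+2]$ is an ear, and an ear on the other side starts at $c$ or $c+1$. Together with Lemma~\ref{lem:cross}, this shows that
\begin{equation}\label{eq:horizon}
\text{every arch $[i,j]$ with $i<c$ satisfies $j\le c+1$ and differs from $[c-1,c+1]$.}
\end{equation}
If $2k>c$, then $c$ is odd and an ear starts at $c+1$ by Lemma~\ref{lem:blocks}(ii). No arch then contains $[c,c+3]$, so $2k=c+1$. In all cases, $2k\le c+1$ and no position in $\{c,c+1\}$ that is at most $2k$ is enclosed. Therefore
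\begin{equation}\label{eq:L1}
\text{$i+1$ satisfies L1 for every enclosed even $i$ with $2\le i\le2k$.}
\end{equation}

The hook $[0,2]$ is a plain tunnel. It is open, because either the second ear of $B_0$ starts at $1$, or $1$ is enclosed by two ears that start at $0$. So we may choose an open plain tunnel $T$ from $a$ to $t$ with maximal $t$.

We claim that $t-a<c$. Since $T$ is open, \eqref{eq:horizon} gives $t\ne c$. The claim can thus fail only if $t=c+1$ and the hook is $[0,2]$ or $[1,4]$. In that case, delete the last arch of $T$, and put $[0,2]$ in front if the hook is $[1,4]$. We obtain a tunnel from $0$ to $c-1$ with at most $s$ thick arches, which contradicts Lemma~\ref{lem:ladder}(ii).

Let $Z$ be the zigzag of $T$, and let $I=[t-1,w]$ be a shortest arch that starts at $t-1$, chosen thin if possible. By Lemma~\ref{lem:ladder}(i), $Z\cup I$ is admissible. As it is not a detour, $w\ge t+2$. So $I$ passes over the block $\{t,t+1\}$. Hence $t+2\le2k$, and there is an ear $F=[e,r]$ with $e\in\{t,t+1\}$ on the side opposite to $I$. As no arch crosses $F$ or $I$ on their respective sides, the choice of $I$ implies that
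\begin{equation}\label{eq:left}
\text{no arch joins a common inner position of $I$ and $F$ to a position less than $t$.}
\end{equation}
In particular, an arch starts at $t+1$, since either $e=t+1$ or $t+1$ is enclosed. We distinguish three cases.

\medskip\noindent\textbf{Case 1: $r=t+2$ or $w=t+2$.}
If $r=t+2$, then $F=[t,t+2]$ is a hook. Let $w=t+2$. If $I$ is thin or a pentagon, we append it to $T$. Otherwise, $I$ is a thick ear whose face contains a chord. By the choice of $I$, this chord is $[t,t+2]$, so $I$ is a hook. Each time we have found an open plain tunnel that ends at $t+2$, contrary to the choice of $T$.

\medskip\noindent\textbf{Case 2: $r=t+3$ and $w\ge t+3$.}
Here $t+2$ is enclosed. By~\eqref{eq:L1}, Lemma~\ref{lem:short} applies to $F$ at $t+3$. Its conclusion contradicts~\eqref{eq:left}.

\medskip\noindent\textbf{Case 3: $r\ge t+4$ and $w\ge t+3$.}
Again $t+2$ is enclosed, and $t+3$ satisfies L1. Since $F$ passes over the block $\{t+2,t+3\}$, we have $w=t+3$ and $t+4\le2k$, and an ear $R$ starts at $t+3$ on the side of $I$.

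Suppose that there is a thin arch $J=[t+1,y]$ with $y>t+3$, or that there are thin arches $[t+1,t+3]$ and $J=[t+2,y]$ with $y>t+3$. Choose $y$ minimal. Then $J$ is shortest in the sense of L3, as the only possible thick competitor is $F$, which contains $J$. Continue $Z\cup I$ with $(t+3,t+2,t+1)$ or with $(t+3,t+1,t+2)$, respectively. Together with $J$, this is a lead at $t+3$, unless $a=0$ and $t+3=c$. But then~\eqref{eq:horizon} forces $J=[t+1,t+4]$, which contradicts Lemma~\ref{lem:ladder}(ii).

So these thin arches do not exist. By Lemma~\ref{lem:exit} and~\eqref{eq:left}, $e\neq t$. Hence $F=[t+1,r]$ is thick, and
\begin{equation}\label{eq:only}
\text{$F$ is the only arch from $t+1$ to a position greater than $t+3$.}
\end{equation}
If $[t,t+2]$ is an arch, then $v_{t-1}$ and $v_{t+1}$ have no common neighbor in $X$ by Lemma~\ref{lem:cross}. So $I$ and $F$ do not share an apex, and $((t-1,t+3,t+2,t,t+1),F)$ is a lead. By~\eqref{eq:left}, there is therefore an arch $[t+2,y]$, and it lies in $F$.

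If $r=t+4$, then $F$ is a hook. As $R$ starts at $t+3$, this hook is an open plain tunnel, contrary to the choice of $T$. So $r\ge t+5$. Then $t+4$ is enclosed by $F$ and $R$, and $t+5$ satisfies L1. If $R=[t+3,t+5]$, Lemma~\ref{lem:short} yields an arch $[t+1,t+4]$, which contradicts~\eqref{eq:only}. Hence $R$ passes over the block $\{t+4,t+5\}$, so that $F=[t+1,t+5]$.

If $[t+2,t+4]$ is an arch, then $(t+1,t+5,t+4,t+2,t+3)$ forms a lead with a shortest arch from $t+3$ to a position greater than $t+5$. Such an arch exists because of $R$, and by Lemma~\ref{lem:cross} it does not share an apex with $F$. Otherwise $y=t+5$, and by~\eqref{eq:only} no arch goes from $t+4$ to the left. Then $(t+1,t+5,t+2,t+3,t+4)$ forms a lead with a shortest arch at $t+4$. Both possibilities contradict Lemma~\ref{lem:lead}.
\end{proof}

\subsection{The Degenerate Case}
\begin{lemma}\label{lem:degenerate}
If $C$ is degenerate, then $c\ge2m+4$.
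\end{lemma}
\begin{proof}
Assume that $c\le2m+3$, so that $m\ge2$. All ears are thick and lie on one side, and we regard them modulo $c$. A \emph{gap} is an edge of $C$ that lies in no ear. Give every gap \emph{waste} $1$ and every ear of length $j$ waste $j-2$. The total waste is $c-2m\le3$.

Call the chords in the empty face \emph{low}. Low chords do not cross each other, and their ends have distance two or three in $C$. If $i$ is an inner position of an ear, every edge of $G-E(C)$ at $v_i$ is a low chord or a thin arch in this ear. In particular, $v_i$ has no neighbor in $X$. In this proof, we allow detours to use low chords.

\medskip\noindent\textbf{Case 1: no ear has length two.}
Then $m\le3$. If $m=2$, then $c\le7$, and we may assume that $[0,3]$ is an ear. Its apex has a third neighbor, which must be $v_5$, with $c=7$. But $5$ is an inner position of the other ear.

So $m=3$ and $c=9$, and we may take the ears to be $[0,3]$, $[3,6]$ and $[6,9]$. By Lemma~\ref{lem:cross}, a chord at $v_2$ ends at $v_0$ or $v_4$, and a chord at $v_1$ ends at $v_3$ or $v_8$. Since $\{v_0,v_3\}$ does not separate $G$, we may assume by symmetry that $v_2v_4\in E(G)$. If $v_1v_3\in E(G)$, then $(0,3,1,2,4)$ is a detour. Otherwise, the cycle $(0,3,2,4,5,6,7,8,1,0)$ shows that $C$ is 1-extendable.

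\medskip\noindent\textbf{Case 2: some ear, say $[0,2]$, has length two.}
By Lemma~\ref{lem:cross}, a low chord joins $v_1$ to $v_4$ or to $v_{-2}$. By symmetry, let it be $v_1v_4$. There is no arch $[3,5]$, as $(0,2,1,4,3,5)$ would be a detour. One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The edge $(3,4)$ is a gap. Then so is $(2,3)$, and we call $[2,4]$ the \emph{zone} of $[0,2]$.
\item The edge $(3,4)$ lies in an ear $F=[e,r]$ with $e\in\{2,3\}$. We call $[2,r]$ the \emph{zone} of $[0,2]$. There is no low chord at $v_3$, since it would cross $v_1v_4$ or contradict Lemma~\ref{lem:cross}. So for both values of $e$ there is an arch $[3,y]$, and $6\le y\le r$.
\end{enumerate}
In this way, every ear of length two gets a zone directly to its right or left. A zone has waste at least two and contains no ear of length two. Thus any two zones share an edge. It follows that there is at most one further ear $A=[j,j+2]$ of length two, $2\le j\le c-2$. If $A$ exists, its zone lies to its left, and the two zones cover $[2,j]$.

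Assume (a). If $A$ exists, its zone contains the gap $(3,4)$. Then $j\in\{4,5\}$, and the low chord $v_{j-2}v_{j+1}$ crosses $v_1v_4$. So $A$ does not exist. As $m\ge2$, the bound on the waste gives $c=7$ and the ear $[4,7]$. Since $\{v_4,v_7\}$ does not separate $G$ and no low chord crosses $v_1v_4$, the vertex $v_8=v_1$ is adjacent to $v_5$ or $v_6$. Both contradict Lemma~\ref{lem:cross}.

Assume (b). We show that $c=9$ and that $[3,6]$ is an arch. If $A$ exists, then $F$ is the only ear in $[2,j]$, so this interval has waste $j-4\le3$. The mirror image of (b) gives an arch $[y',j-1]$ with $y'\le j-4$. As it does not cross $[3,y]$, we have $j=7$, and one of these two arches is $[3,6]$. The interval $[9,c]$ has no waste and no ear of length two, so $c=9$. If $A$ does not exist, consider a third neighbor of the apex of $[0,2]$. Its position is at least $r$ and at most $c-2$. So $[r,c]$ has length at least two, waste at most $7-r\le1$, and no ear of length two. This forces $[r,c]$ to be the ear $[6,9]$, and $y=6$.

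Now a chord at $v_5$ is low and does not cross $v_1v_4$, so it ends at $v_7$ or $v_8$. In the first case, $(0,2,1,4,3,6,5,7)$ is a detour. In the second, the cycle $(0,2,3,6,7,8,5,4,1,0)$ shows that $C$ is 2-extendable. Note that $[0,2]$ and $[3,6]$ cannot share an apex, as $v_2$ and $v_3$ are consecutive.
\end{proof}

\subsection{The Proof}\label{sec:final}
We now prove~\eqref{eq:goal}. If $C$ is degenerate, then $\delta\le0$ by~\eqref{eq:delta} and Lemma~\ref{lem:degenerate}, and we are done. Otherwise, the number $N$ of sources satisfies $N\ge2m-c\ge\delta$ by Lemma~\ref{lem:sources} and~\eqref{eq:delta}.

Give a minor face that has an ear $[a,b]$ the \emph{label} $b-2\in\mathbb Z_c$. For every source, take a plain tunnel as in Lemma~\ref{lem:key}. With the source shifted to $0$, the thick arches of this tunnel are ears that end at distinct even positions in $[2,2k]$. As $k\le\ell$, their labels are distinct members of the run of the source. By Lemma~\ref{lem:sources}, all thick arches of the $N$ tunnels therefore belong to different minor faces. Each tunnel contains a hook and at least $s-1$ further thick arches, which are pentagons. Hence $m\ge sN$, and
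\[n_5\ge(s-1)N\ge(s-1)\delta,\qquad c\ge2m-N\ge(2s-1)N\ge(2s-1)\delta.\]
This completes the proof of Lemma~\ref{lem:main}.\qed

\section{Tightness}\label{sec:tight}
\begin{theorem}\label{thm:tight}
For all integers $s\ge1$ and $q\ge0$, there is a polyhedral graph with an isolating cycle $C$ such that
\[n=q(3s-1)+14,\qquad c=q(2s-1)+12,\qquad\delta=q,\qquad n_5=q(s-1),\]
and $C$ is not $s$-extendable.
\end{theorem}
\begin{proof}
To \emph{stack} a triangular face means to insert a vertex adjacent to its three corners. Start with a triangle $hh'g$, stack its two faces with $d$ and $p$, and stack $phh'$ with $p'$. Then stack the six faces that do not contain the edge $pp'$, and write $y_f$ for the vertex inserted into $f$. The resulting triangulation contains the path
\[W:=p',\ y_{p'hh'},\ h,\ y_{hgd},\ d,\ y_{hh'd},\ h',\ y_{h'gd},\ g,\ y_{ph'g},\ p.\]
Subdivide $pp'$ into a path $u_0\dots u_L$ with $u_0=p$, $u_L=p'$ and $L:=q(2s-1)+2$. Let $C$ be the union of this path and $W$.

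With $a_j:=j(2s-1)$, consider the $qs+1$ intervals
\[[a_j,a_j+2]\quad(0\le j\le q),\qquad[a_j+2i-1,\ a_j+2i+2]\quad(0\le j<q,\ 1\le i<s).\]
In their order from left to right, consecutive intervals share exactly one edge, and other pairs share none. Assign them alternately to $h$ and $h'$. Join $h$ to every $u_i$ for which $i$ is not an inner position of one of its intervals. For each of its intervals $[a,b]$, insert into the face $hu_a\dots u_b$ an apex adjacent to $h$, $u_a$ and $u_b$. Do the same for $h'$.

Every $u_i$ is adjacent to $h$ or $h'$. So the graph arises from a triangulation by repeatedly subdividing an edge and joining the new vertex to a third one, adding edges, and adding vertices of degree three. These operations preserve 3-connectivity. The cycle $C$ is isolating, the pentagonal faces correspond to the intervals of length three, and the parameters are as stated.

Let $C'$ be a cycle with $V(C)\subsetneq V(C')$. It has ten edges at the five vertices $y_f$ of $W$. At most one of them goes to $p$, at most one goes to $p'$, and all others go to $\{h,h',g,d\}$. So they include all edges of $C'$ at $h,h',g,d$, and one edge at each of $p$ and $p'$. The rest of $C'$ is therefore a path $P$ from $u_0$ to $u_L$ that contains all $u_i$ and at least one apex, and that passes every such apex between the two ends of its interval.

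Let $[a,b]$ be the leftmost interval that $P$ uses. Then $P$ begins with $u_0\dots u_a$ and continues to the apex. So $u_{a+1}$ must use its edge to $u_{a+2}$ and an interval that starts at $a+1$. This implies $[a,b]=[a_j,a_j+2]$ for some $j<q$. Inductively, for $i=1,\dots,s-1$, the vertex $u_{a+2i}$ already has two edges in $P$. So $u_{a+2i+1}$ must use its edge to $u_{a+2i+2}$ and the interval that starts at $a+2i+1$. Thus $P$ contains at least $s+1$ apices.
\end{proof}

For $q\ge7$, both terms of the minimum in Lemma~\ref{lem:main} have integer part $s+1$ in these graphs, so both are attained. Moreover,
\[c=\frac{2s-1}{3s-1}(n+4)+\frac{6}{3s-1}.\]
Hence the ratio in Corollary~\ref{cor:ratio} is optimal for every $s$, and for $s\ge3$, $c$ is the smallest length that the corollary does not cover. For $q=1$, we have $c<\frac23(n+4)$, and yet every extension adds at least $\frac13(n-10)$ vertices. For $q=9$, we have $c<\frac23n$, and the smallest step is still linear in $n$. So the term $3+n_5$ of the Isolation Lemma cannot be replaced with a constant.

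For $q=0$, the graph does not depend on $s$, so $C$ has deficiency $0$ and no extension at all. For a surface of Euler characteristic $\chi\le1$, the same holds for a 6-cycle of $K_{3,6-2\chi}$, which embeds in that surface by Ringel's genus formulas~\cite{R1,R2}. Thus the range of Lemma~\ref{lem:main} is best possible on every surface.

\section{Algorithms}
As in~\cite{KS}, the proof can be turned into an algorithm.

\begin{theorem}
Let $G$, $C$ and $s$ be as in Lemma~\ref{lem:main}, where the embedding is cellular and given combinatorially. A cycle $C'$ with $V(C)\subsetneq V(C')$ and $|V(C')|\le c+s$ can be computed in time $O(|E(G)|)$.
\end{theorem}
\begin{proof}
If a vertex of $X$ has two consecutive neighbors in $C$, we insert it. Otherwise $s\ge2$, since our proof of~\eqref{eq:goal} for $s=1$ used nothing else. A face of $H$ is a disc if and only if the faces of $G$ and the deleted chords that it contains form a tree in the dual. So we find all minor faces, arches, sources and runs in linear time. If $C$ is degenerate, the proof of Lemma~\ref{lem:degenerate} gives an extension that uses ears and chords within a window of bounded length, and we try all windows.

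Otherwise, since~\eqref{eq:goal} fails, the count in Section~\ref{sec:final} shows that some run contains the labels of fewer than $s$ minor faces or of fewer than $s-1$ pentagons. For its source, every plain tunnel has fewer than $s$ thick arches. We follow the proofs of Lemmas~\ref{lem:key} and~\ref{lem:lead}, beginning at this source. Each step outputs an extension, replaces the current tunnel with a lead or with a tunnel that ends further right, or replaces the current lead with one further right. A step inspects only the arches at a bounded number of positions near the current end, and a repeated apex is detected by marking. Hence the scan takes linear time.
\end{proof}

\end{document}
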